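\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newcommand{\F}{\mathbb F}

\title{The sharp asymptotic constant for generating\\ transitive permutation groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every transitive permutation group of degree $n$ can be generated by
$(1/\sqrt{2\pi}+o(1))\,n/\sqrt{\log_2 n}$ elements, and the constant is best possible.
This proves a conjecture of Tracey. The same sharp bound holds for $\log_2|G/G'|$.
For each prime $p$ and all large $k$, we also determine exactly the largest number of
generators needed by a transitive group of degree $p^k$.
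\end{abstract}

\section{Introduction}

Groups are finite, $\log$ means $\log_2$, and $d(G)$ is the least number of generators
of $G$. Let $D(n)$ be the maximum of $d(G)$ over transitive permutation groups of
degree $n$.

\paragraph{Previous results.}
The bound $d(G)=O(n/\sqrt{\log n})$ was proved for nilpotent transitive groups by
Kov\'acs and Newman \cite{KN}, for soluble ones by Bryant, Kov\'acs and Robinson
\cite{BKR}, and in general by Lucchini, Menegazzo and Morigi \cite{LMM}.
Tracey \cite[Theorem 1.1]{T1} obtained the explicit constant $0.920\ldots$, and later
\cite{T2} the constant $\sqrt3/2$, which is attained when $n=8$. Together with the
examples of Kov\'acs and Newman (see \cite[\S6]{T1}), this gives
\[
0.398\ldots=\frac1{\sqrt{2\pi}}\ \le\
\tilde c:=\limsup_{n\to\infty}\frac{D(n)\sqrt{\log n}}{n}
\ \le\ \frac{\sqrt3}2=0.866\ldots.
\]
Tracey \cite[\S1]{T1} conjectured that $\tilde c<\sqrt{2/\pi}=0.797\ldots$.
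For abelian quotients of transitive groups, Lucchini, Sabatini and Spiga \cite{LSS}
proved $\log|G:G'|\le 2n/\sqrt{\log n}$, and left the best constant open.

\paragraph{New results.}
We determine both asymptotic constants.

\begin{theorem}\label{A}
Every transitive permutation group $G$ of degree $n\ge4$ satisfies
\[
\max\{d(G),\ \log|G:G'|\}\ \le\ \frac{n}{\sqrt{2\pi\log n}}
+O\!\left(\frac{n(\log\log n)^2}{\log n}\right),
\]
with an absolute implied constant. The constant $1/\sqrt{2\pi}$ is best possible for
each of the two quantities. In particular, $\tilde c=1/\sqrt{2\pi}$.
\end{theorem}

For large powers of a given prime we obtain the exact answer. Let $w_m=w_m(p)$ be the
largest coefficient of $(1+z+\dots+z^{p-1})^m$, so that
$w_m(2)=\binom m{\lfloor m/2\rfloor}$. For $k\ge3$ put
\[
M_2(k)=4\binom{k-3}{\lfloor (k-3)/2\rfloor}+2\lfloor k/2\rfloor-2,
\qquad
M_p(k)=w_{k-1}(p)+k-1\quad(p\text{ odd}).
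\]

\begin{theorem}\label{B}
For every prime $p$ there is $k_0(p)$ such that the following hold for $k\ge k_0(p)$.
\begin{enumerate}
\item[(i)] The maxima of $d(P)$ and of $\log_p|P:P'|$ over transitive $p$-groups $P$ of
degree $p^k$ both equal $M_p(k)$.
\item[(ii)] $D(p^k)=M_p(k)$ if $p=2$, and $D(p^k)=M_p(k)+1$ if $p$ is odd.
\end{enumerate}
\end{theorem}

We do not compute $k_0(p)$. The lower bounds in Theorem \ref{B} hold for all $k\ge3$.

\paragraph{Method.}
Earlier proofs bound the contribution of each level of a chain of block systems
separately, using leading terms and antichains \cite{KN,BKR,T1}. For $2$-groups the sum
of these bounds is asymptotically twice the truth. The new ingredient is a constraint
linking different levels, which comes from commutators (Section \ref{s:lead}). It
shows that a level contributing many generators lowers the contributions of the later
levels (Section \ref{s:asym}). Section \ref{s:gen} passes to arbitrary groups, and
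Sections \ref{s:exact} and \ref{s:B} give the exact results. The classification of
finite simple groups enters only through results quoted in Sections \ref{s:gen}
and \ref{s:B}.

\paragraph{Notation and standard facts.}
Write $[m]=\{1,\dots,m\}$. Let $Q_m=\{0,\dots,p-1\}^m$, with the coordinatewise order
$\le$ and ranked by coordinate sum. Vectors of different lengths are added and compared
by appending zeros, and $e_i$ is the $i$th unit vector. By \cite{BTK}, a product of
chains has a partition into symmetric saturated chains. Hence its rank sizes are
symmetric and unimodal, and a middle rank is a largest antichain. In particular, $Q_m$
has a partition into $w_m$ saturated chains.

By Fourier inversion, a rank of $Q_m$ at distance $u$ from $m(p-1)/2$ has size
\begin{equation}\label{fourier}
\frac{p^m}{2\pi}\int_{-\pi}^{\pi}\phi(\theta)^m\cos(u\theta)\,d\theta,
\qquad
\phi(\theta)=\frac{\sin(p\theta/2)}{p\sin(\theta/2)}
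=1-\frac{p^2-1}{24}\theta^2+O_p(\theta^4).
\end{equation}
Here $|\phi(\theta)|<1$ for $0<|\theta|\le\pi$. We will use the estimates
\begin{equation}\label{width}
w_m\sim p^m\sqrt{\frac6{\pi(p^2-1)m}}\quad(p\text{ fixed}),
\qquad
w_m\le p^m\sqrt{\frac2{\pi(p-1)m}}\quad(\text{all }p,\ m\ge1).
\end{equation}
The first follows from \eqref{fourier} by Laplace's method. The second is in
\cite[Theorem 1.3]{T1}.

A function $\F_p^m\to\F_p$ is identified with its reduced polynomial, whose exponent
vectors lie in $Q_m$.

\section{Lower bounds}\label{s:low}

For $R=C_p$, the following is essentially the construction of Kov\'acs and Newman.

\begin{lemma}\label{construct}
If $R$ is a transitive $p$-group of degree $r$ and $m\ge0$, then there is a transitive
$p$-group $P$ of degree $rp^m$ with $d(P)\ge d(R)w_m+m$.
\end{lemma}

\begin{proof}
Let $R$ act on $\Gamma$, choose an epimorphism $\psi:R\to\F_p^{d(R)}$, and put
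$h=\lfloor m(p-1)/2\rfloor$. Let $P$ consist of the permutations
\[
(x,y)\mapsto(x+v,\ \varphi(x)y)
\]
of $\F_p^m\times\Gamma$, where $v\in\F_p^m$ and $\varphi:\F_p^m\to R$ is any function
such that all coordinates of $\psi\circ\varphi$ have degree at most $h$. Translating a
polynomial of degree at most $h$ changes it only in degrees less than $h$. So $P$ is a
$p$-group, and it is transitive because $\varphi$ may be any constant. Recording $v$ and
the coefficients of degree $h$ in $\psi\circ\varphi$ gives a homomorphism from $P$ onto
$\F_p^{\,m+d(R)w_m}$.
\end{proof}

\begin{corollary}\label{lower}
For $k\ge3$ there is a transitive $p$-group $P$ of degree $p^k$ with $d(P)\ge M_p(k)$.
If $p$ is odd, then $D(p^k)\ge M_p(k)+1$.
\end{corollary}

\begin{proof}
Let $p=2$. If $k$ is even, take $R=C_2^2$ of degree $4$ and $m=k-2$, and note that
$w_{k-2}=2w_{k-3}$. If $k$ is odd, take $m=k-3$ and $R$ of degree $8$ with $d(R)\ge4$.
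Such an $R$ is given by the lemma applied to $C_2$ with $m=2$.

Let $p$ be odd. Take $R=C_p$, $\Gamma=\F_p$ and $m=k-1$. The involution
$\tau(x,y)=(-x,(-1)^{h+1}y)$ normalises $P$ and inverts the quotient $\F_p^{M_p(k)}$
found above. So $P\langle\tau\rangle$ maps onto the generalised dihedral group
$\F_p^{M_p(k)}\rtimes C_2$, which needs $M_p(k)+1$ generators.
\end{proof}

We have $M_2(k)\sim2^k/\sqrt{2\pi k}$, and $d(P)\le\log_p|P:P'|$ for every $p$-group $P$.
This proves the optimality assertion of Theorem \ref{A}.

\section{From $p$-groups to systems of antichains}\label{s:lead}

\begin{definition}
An \emph{admissible system} of length $k$ is a sequence of antichains
$A_j\subseteq Q_{j-1}$ ($1\le j\le k$), possibly empty, such that
\begin{equation}\label{R}
\gamma+e_i\not\le\alpha+\beta
\qquad\text{whenever } i<j,\ \ \alpha\in A_i,\ \ \beta,\gamma\in A_j.
\end{equation}
Its \emph{size} is $\sum_j|A_j|$. We call the indices $j$ \emph{levels}.
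\end{definition}

\begin{proposition}\label{system}
Let $P$ be a transitive $p$-group of degree $p^k$ and let $N\trianglelefteq P$. Then
there is an admissible system of length $k$ and size $\log_p|N:[N,P]|$.
\end{proposition}

\begin{proof}
\emph{Coordinates.} We use Kaloujnine's polynomial coordinates \cite{Kal}. The points can
be identified with $\F_p^k$ so that every $g\in P$ has the form
\[
g(x)_j=x_j+g_j(x_1,\dots,x_{j-1})\qquad(1\le j\le k),
\]
and so that for each $i$ some $g\in P$ has $g_1=\dots=g_{i-1}=0$ and $g_i=1$.
To see this, take a central element $z$ of order $p$. It has no fixed points. By
induction, label the $\langle z\rangle$-orbits suitably by $\F_p^{k-1}$. Then choose
the last coordinate on each orbit so that $z$ adds $1$ to it. Every $g\in P$ commutes
with $z$, and so has the required form.

Write $\alpha\prec\beta$ if $\alpha_l<\beta_l$ at the largest index $l$ where the two
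exponent vectors differ. This total order is compatible with addition, and the
reductions $x_l^p\to x_l$ decrease exponents in it. The \emph{leading exponent} of a
nonzero polynomial is its $\prec$-largest exponent.

For $H\le P$ let $H_{(j)}=\{h\in H:h_1=\dots=h_{j-1}=0\}$. The map $h\mapsto h_j$ is a
homomorphism from $H_{(j)}$ onto a space $V_j(H)$ of reduced polynomials, with kernel
$H_{(j+1)}$. Let $L_j(H)\subseteq Q_{j-1}$ be the set of leading exponents of the nonzero
elements of $V_j(H)$. Then $|L_j(H)|=\dim V_j(H)$, so
\begin{equation}\label{order}
\log_p|H|=\sum_j|L_j(H)|.
\end{equation}
Our choice of coordinates gives $0\in L_i(P)$ for every $i$.

\medskip\noindent
\emph{Claim. Let $i<j$, $\alpha\in L_i(P)$ and $\beta\in L_j(N)$. If $\beta_i\ge1$ and
$\gamma=\alpha+\beta-e_i$ lies in $Q_{j-1}$, then $\gamma\in L_j([N,P])$.}

\smallskip
Choose $g\in P_{(i)}$ and $h\in N_{(j)}$ such that $g_i$ and $f=h_j$ have leading
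exponents $\alpha$ and $\beta$. The conjugate $g^{-1}\circ h\circ g$ lies in $N_{(j)}$,
and its $j$th polynomial is $f\circ g$. Hence $f\circ g-f\in V_j([N,P])$.
For each monomial $x^\delta$ of $f$, expand without reducing:
\[
x^\delta\circ g-x^\delta
=\prod_{l<i}x_l^{\delta_l}\prod_{l=i}^{j-1}(x_l+g_l)^{\delta_l}-x^\delta .
\]
Consider a term that uses some $g_l$ with $l>i$, and take the largest such $l$. Its
exponents agree with $\delta$ beyond coordinate $l$ and are smaller at $l$. Since
$\delta\preceq\beta$, and $\beta$ agrees with $\gamma$ beyond coordinate $i$, these
exponents are $\prec\gamma$. The other terms sum to
\[
\sum_{r=1}^{\delta_i}\binom{\delta_i}{r}g_i^{\,r}x^{\delta-re_i}.
\]
This is zero if $\delta_i=0$. Otherwise it has leading exponent $\alpha+\delta-e_i$,
because $0<\delta_i<p$. That exponent equals $\gamma$ if $\delta=\beta$, and is
$\prec\gamma$ if not. So the unreduced polynomial $f\circ g-f$ has leading exponent
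$\gamma$. As $x^\gamma$ is already reduced, the same is true after reduction. This
proves the claim.

\medskip
Put $A_j=L_j(N)\setminus L_j([N,P])$. By \eqref{order} the size is as stated. The claim
with $\alpha=0$ applies to every normal subgroup of $P$. It shows that $L_j(P)$, $L_j(N)$
and $L_j([N,P])$ are down-closed under $\le$, and that every non-maximal element of
$L_j(N)$ lies in $L_j([N,P])$. Thus $A_j$ is an antichain.

Finally, suppose that $\gamma+e_i\le\alpha+\beta$ with $i<j$, $\alpha\in A_i$ and
$\beta,\gamma\in A_j$. Since $\alpha_i=0$, we have $\beta_i\ge1$. Let $\beta'$ be the
coordinatewise minimum of $\beta$ and $\gamma+e_i$, and let $\alpha'=\gamma+e_i-\beta'$.
Then $0\le\alpha'\le\alpha$, so $\alpha'\in L_i(P)$. Also $\beta'\in L_j(N)$ and
$\beta'_i\ge1$. The claim gives $\gamma\in L_j([N,P])$, a contradiction.
\end{proof}

\section{The asymptotic size of an admissible system}\label{s:asym}

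Fix $p$, let $k$ be large, and let $(A_j)$ be an admissible system of length $k$. Call a
level $j$ \emph{active} if $|A_j|\ge p^k/k^4$. The inactive levels contribute at most
$p^k/k^3$ to the size. Let $j_1<\dots<j_t$ be the active levels, and put
\[
m=k-\lceil4\log_pk\rceil,\qquad u_k=w_m/p^m .
\]
Since $|A_j|\le p^{j-1}$, every active level exceeds $m$. Hence $t=O(\log k)$. By
\eqref{width}, $u_kp^{k-a}\sim w_{k-a}$ for each fixed $a$.

\begin{proposition}\label{asym}
For $1\le s\le t$,
\begin{equation}\label{level}
|A_{j_s}|\le u_k\,p^{\,j_s-s}\,w_{s-1}+O_p\big(p^{j_s}(\log k)^2/k\big).
\end{equation}
The size of the system is at most $u_kp^{k-1}+O_p(p^k(\log k)^2/k)$.
\end{proposition}

\begin{proof}
\emph{Step 1: an active level covers most small sets.} For an active level $i$ let
\[
\mathcal D_i=\{S\subseteq[m]:\ \text{some }\alpha\in A_i\text{ has }\alpha_l=p-1
\text{ for all }l\in S\}.
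\]
This family is down-closed. So the proportion $\rho_a$ of $a$-subsets of $[m]$ lying in
$\mathcal D_i$ is non-increasing in $a$, and $\rho_0=1$.

The projection of $A_i$ to $Q_m$ has density at least $k^{-4}$. Hence, for uniform
$x\in Q_m$, the set $S=\{l:x_l=p-1\}$ lies in $\mathcal D_i$ with probability at least
$k^{-4}$. Put $h=\lfloor m/(2p)\rfloor$. Then $k^{-4}\le\Pr(|S|<h)+\rho_h$, and the first
term is exponentially small in $m$. So $\rho_h\ge k^{-5}$.

For $1\le a\le h$, take $r=\lfloor h/a\rfloor\ge h/(2a)$ independent uniform $a$-sets.
Their union has size at most $h$ and is uniform given its size, so it lies in
$\mathcal D_i$ with probability at least $\rho_h$. When it does, all $r$ sets lie in
$\mathcal D_i$. Therefore $\rho_a^{\,r}\ge k^{-5}$, and
\begin{equation}\label{small}
1-\rho_a\le \frac{10a\ln k}{h}.
\end{equation}
This inequality is trivial for $a=0$ and for $a>h$.

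\emph{Step 2: a good chain partition.} For a saturated chain $C\subseteq Q_m$, let $S(C)$
be the set of coordinates that are not constant on $C$. Then $|S(C)|<|C|$. Call $C$
\emph{good} if $S(C)\in\mathcal D_i$ for every active $i$, and \emph{bad} otherwise.
Partition $Q_m$ into $w_m$ saturated chains and apply a uniformly random permutation of
the coordinates. By \eqref{small}, the expected number of bad chains is at most
\[
\frac{10t\ln k}{h}\sum_C|C|=O_p\big(p^m(\log k)^2/k\big).
\]
Fix a partition with at most this many bad chains.

\emph{Step 3: counting.} Let $j=j_s$. Since $A_j$ is an antichain, at most $p^{j-1-m}$ of
its elements project into any one chain. So the bad chains account for at most the error
term in \eqref{level}.

Among the coordinates $m+1,\dots,j-1$, there are $s-1$ active levels and $j-s-m$ inactive
ones. Fix a good chain $C$, values for these inactive coordinates, and a chain $E$ in the
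copy of $Q_{s-1}$ formed by the active coordinates. We claim that at most one element of
$A_j$ matches these data.

Suppose that distinct $\beta,\gamma\in A_j$ both do. Their projections to $E$ differ, as
otherwise $\beta$ and $\gamma$ would be comparable. Say the projection of $\gamma$ is the
smaller. Then there is an active $i<j$ such that $\gamma+e_i\le\beta$ in all coordinates
beyond $m$. Choose $\alpha\in A_i$ equal to $p-1$ on $S(C)$. Since $\beta$ and $\gamma$
agree on $[m]\setminus S(C)$, we get $\gamma+e_i\le\alpha+\beta$, contrary to \eqref{R}.

As $Q_{s-1}$ is a union of $w_{s-1}$ chains, the good chains account for at most
$w_mp^{j-s-m}w_{s-1}$ elements. This proves \eqref{level}.

Summing over $s$ and using $j_s-s\le k-t$, we obtain
\begin{equation}\label{sigma}
\sum_j|A_j|\le\sigma u_kp^{k-1}+O_p\Big(\frac{p^k(\log k)^2}k\Big),
\quad\text{where}\quad
\sigma=\sum_{s=1}^tp^{\,j_s-s-k+1}w_{s-1}\le p^{1-t}\sum_{s=0}^{t-1}w_s .
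\end{equation}
Now $w_0=1$ and $w_s\le p^{s-1}$ for $s\ge1$, so $\sigma\le1$.
\end{proof}

The next consequence is needed only for Theorem \ref{B}.

\begin{corollary}\label{top}
If $k$ is large and the size is at least $w_{k-1}$, then the active levels are
$k-t+1,\dots,k$. Moreover $t=1$ if $p$ is odd, and $1\le t\le3$ if $p=2$.
\end{corollary}

\begin{proof}
By \eqref{sigma} we have $\sigma>7/8$, so $t\ge1$. If $p$ is odd and $t\ge2$, then
$\sigma\le p^{1-t}+1/(p-1)\le5/6$. If $p=2$ and $t\ge4$, we use $w_s\le3\cdot2^{s-3}$ for
$s\ge3$ to get $\sigma\le2^{1-t}+3/4\le7/8$. So $t$ is as stated. If the active levels
are not the last $t$ levels, then $j_1\le k-t$. The term $s=1$ in \eqref{sigma} then
gives $\sigma\le1-(p-1)p^{-t}\le7/8$, a contradiction.
\end{proof}

We now make the bound uniform in $p$.

\begin{corollary}\label{uniform}
There is an absolute constant $C$ with the following property. If $p$ is any prime, $P$
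is a transitive $p$-group of degree $v\ge4$, and $N\trianglelefteq P$, then
\[
\log|N:[N,P]|\le\frac v{\sqrt{2\pi\log v}}+\frac{Cv(\log\log v)^2}{\log v}.
\]
\end{corollary}

\begin{proof}
Write $v=p^k$ and apply Proposition \ref{system}. For $p=2$ the result follows from
Proposition \ref{asym}, since $u_k\le\sqrt{2/(\pi m)}$ and $m=k-O(\log k)$.

For every $p$, the size of the system is at most $\sum_{j<k}w_j=O(p^{k-1}/\sqrt k)$, with
an absolute constant, by \eqref{width}. Hence
\[
\log|N:[N,P]|=O\Big(\frac{(\log p)^{3/2}}p\cdot\frac v{\sqrt{\log v}}\Big).
\]
This suffices for all but finitely many $p$. For each remaining odd $p$,
Proposition \ref{asym} and \eqref{width} give the bound
$(\kappa_p+o(1))v/\sqrt{\log v}$, where
\[
\kappa_p=\frac{(\log p)^{3/2}}p\sqrt{\frac6{\pi(p^2-1)}}.
\]
Here $\kappa_3<0.33$, and $\kappa_p<0.29$ for $p\ge5$. So $\kappa_p<1/\sqrt{2\pi}$, and
only finitely many degrees are left. These are absorbed in $C$.
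\end{proof}

\section{Arbitrary transitive groups}\label{s:gen}

Let $G$ be transitive of degree $n$, and write $n_p$ for the $p$-part of $n$. Implied
constants in this section are absolute. We use two consequences of the classification.
The first is that every finite simple group is $2$-generated. The second is Pyber's
theorem \cite[Theorem 2.10]{Py} (see also \cite[\S2]{T1} and \cite[\S2]{LSS}): in a
primitive group of degree $r$, the product of the orders of the abelian composition
factors is $r^{O(1)}$, and there are $O(\log r)$ nonabelian composition factors. The
normal series below, and the use of Sylow subgroups of coprime order, follow
\cite{LMM} and \cite[\S\S4--5]{T1}.

Take an unrefinable chain of block systems $\Sigma_1,\dots,\Sigma_{b+1}$, running from
the single block to the singletons. Put $s_i=|\Sigma_i|$ and $r_i=s_{i+1}/s_i$. The
stabiliser of a block of $\Sigma_i$ induces a primitive group $R_i$ of degree $r_i$ on
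the blocks of $\Sigma_{i+1}$ inside it. The group induced by $G$ on $\Sigma_{i+1}$ embeds
in $R_i\wr\mathrm{Sym}(s_i)$, with each block stabiliser projecting onto the
corresponding copy of $R_i$.

Intersect this induced group with $U^{s_i}$, for $U$ running through a chief series of
$R_i$, and take preimages in $G$. Doing so for all $i$ gives a normal series of $G$. We
call its factors \emph{layers}. The layer belonging to a chief factor $V$ of $R_i$ is a
$G$-invariant subgroup $M\le V^{s_i}$, and $G$ permutes the $s_i$ factors as it permutes
$\Sigma_i$.

Put $a(V)=\log|V|$ if $V$ is abelian. Otherwise let $a(V)$ be the number of simple direct
factors of $V$. By Pyber's theorem,
\begin{equation}\label{pyber}
\sum_{V\text{ in }R_i}a(V)=O(\log r_i),\qquad\text{so}\qquad\sum_{\text{all }V}a(V)=O(\log n).
\end{equation}

\begin{lemma}\label{layer}
Let $M\le V^{s_i}$ be a nontrivial layer, and let $S\le G$ have $\omega$ orbits on
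$\Sigma_i$.
\begin{enumerate}
\item[(a)] If $V$ is abelian and $\gcd(|S|,|V|)=1$, then $M$ is generated as an
$S$-module by at most $a(V)\omega$ elements, and $\log|M:[M,S]|\le a(V)\omega$.
\item[(b)] If $V$ is nonabelian, then $M$ is a direct product of nonabelian simple
groups, and $S$ has at most $a(V)\omega$ orbits on these factors.
\end{enumerate}
In particular, a chief series of $G$ has $O(\log n)$ nonabelian factors.
\end{lemma}

\begin{proof}
(a) The $S$-module $V^{s_i}$ is generated by $\omega$ copies of $V$. By Maschke's theorem,
$M$ is a quotient of it.

(b) The projection of $M$ to a coordinate is normalised by $R_i$, so it is $1$ or $V$. By
transitivity it is $V$ for every coordinate. So $M$ is a subdirect product of $a(V)s_i$
nonabelian simple groups. It is therefore a direct product of full diagonal subgroups
whose supports partition these simple groups. Since $S$ has at most $a(V)\omega$ orbits on
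the simple groups, (b) follows. For the last assertion take $S=G$ and use \eqref{pyber}.
\end{proof}

Every orbit of a Sylow $p$-subgroup of $G$ has length divisible by $n_p$. Such a subgroup
therefore has at most $\min(s_i,n/n_p)$ orbits on $\Sigma_i$.

\begin{lemma}\label{oneprime}
Let $P$ be a Sylow $p$-subgroup of $G$. Then $G=\langle P,X\rangle$ for a set $X$ of size
$O((n/n_p)\log n)$, and
\[
\log|G:G'|\le\log|P:P'|+O((n/n_p)\log n).
\]
\end{lemma}

\begin{proof}
Apply Lemma \ref{layer} with $S=P$. For each abelian layer of order prime to $p$, put into
$X$ preimages of $P$-module generators. For each nonabelian layer, put into $X$ preimages
of two generators of one simple factor from each $P$-orbit. By \eqref{pyber}, $X$ has the
stated size. The group $\langle P,X\rangle$ covers all these layers. The other layers are
$p$-groups, and $P$ covers them. So $\langle P,X\rangle=G$.

The Sylow $p$-subgroup of $G/G'$ is a quotient of $P/P'$. The $p'$-part of $|G:G'|$ is at
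most the product of the indices $|M:[M,G]|$ over the abelian layers of order prime to $p$.
Now use Lemma \ref{layer}(a) and \eqref{pyber}.
\end{proof}

\begin{lemma}\label{twoprimes}
If $n_p,n_q\ge\ell\ge2$ for distinct primes $p$ and $q$, then $d(G)$ and $\log|G:G'|$ are
both $O(n\log\ell/\ell)$.
\end{lemma}

\begin{proof}
Choose generators layer by layer, starting from the top. Suppose that $M=K/L$ is a layer
and that the subgroup $H$ generated so far satisfies $HK=G$. If $M$ is abelian, its
$H$-submodules are its $G$-submodules. If $M$ is nonabelian, $H$ and $G$ have the same
orbits on its simple factors. Put $x=n/\ell$. Apply Lemma \ref{layer} with $S$ a Sylow
$p$- or $q$-subgroup, chosen of order prime to $|V|$ when $V$ is abelian. It shows that
$2a(V)\min(s_i,x)$ further generators suffice to cover $M$, and that
$\log|M:[M,G]|\le a(V)\min(s_i,x)$. By \eqref{pyber}, both quantities in the statement are
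\[
O\Big(\sum_i\min(s_i,x)\log r_i\Big).
\]
A term with $s_{i+1}\le x$ is at most $s_{i+1}$, so these terms sum to at most $2x$. The
$r_i$ with $s_i\ge x$ have product at most $\ell$, so these terms sum to at most
$x\log\ell$. At most one term remains. It has $s_i<x$, and is at most
$s_i\log(n/s_i)=s_i\log\ell+s_i\log(x/s_i)\le x\log\ell+x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Optimality was shown in Section \ref{s:low}. For the upper bound we may assume that $n$ is
large. Choose $p$ with $n_p$ largest, and put $\ell=\sqrt{\log n}\,(\log\log n)^2$. If
$n_q\ge\ell$ for some prime $q\ne p$, then Lemma \ref{twoprimes} gives the bound
$o(n/\sqrt{\log n})$, and we are done.

Otherwise $n/n_p$ divides $\operatorname{lcm}(1,\dots,\lfloor\ell\rfloor)$. Chebyshev's
estimate gives $\log(n/n_p)=O(\ell)$. By Lemma \ref{oneprime}, for a Sylow $p$-subgroup $P$,
\[
\max\{d(G),\log|G:G'|\}\le\log|P:P'|+n^{o(1)}.
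\]
Let $\Omega_1,\Omega_2,\dots$ be the orbits of $P$. Let $K_i$ be the pointwise stabiliser
in $P$ of $\Omega_1\cup\dots\cup\Omega_i$, with $K_0=P$. Let $P_i$ and $N_i$ be the groups
induced on $\Omega_i$ by $P$ and $K_{i-1}$. Then $K_{i-1}/K_i\cong N_i\trianglelefteq P_i$,
and $K_{i-1}P'/K_iP'$ is a quotient of $N_i/[N_i,P_i]$. As $n_p\le|\Omega_i|\le n$,
summing Corollary \ref{uniform} over the orbits gives
\[
\log|P:P'|\le\frac n{\sqrt{2\pi\log n_p}}+\frac{Cn(\log\log n)^2}{\log n_p}.
\]
Substituting $\log n_p=\log n-O(\ell)$ completes the proof.
\end{proof}

\section{The exact size of an admissible system}\label{s:exact}

\begin{proposition}\label{exact}
For fixed $p$ and large $k$, every admissible system of length $k$ has size at most
$M_p(k)$.
\end{proposition}

\subsection{The lower levels, and odd primes}

\begin{lemma}\label{rigid}
There is $\varepsilon_p>0$ such that the following holds for large $m$. Let $(A_j)$ be an
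admissible system, let $j>m$, and let $F=\{x\in Q_m:(x,y)\in A_j\}$ for some fixed
$y\in Q_{j-1-m}$. If $|F|>w_m-\varepsilon_pp^mm^{-3/2}$, then $A_i\subseteq\{0\}$ for all
$i\le m$.
\end{lemma}

\begin{proof}
Suppose that $i\le m$ and that some $\alpha\in A_i$ has $\alpha_l\ge1$. Then $l<i$. The set
$F$ is an antichain, and by \eqref{R} it contains no $\beta,\gamma$ with
$\gamma+e_i\le\beta+e_l$.

Write $Q_m=Q_2\times Q_{m-2}$, where the first factor consists of coordinates $l$ and $i$.
Let $c_1\ge c_2\ge\cdots$ be the rank sizes of $Q_{m-2}$. A largest antichain in the
product of an $a$-element chain with $Q_{m-2}$ has size $W_a=c_1+\dots+c_a$. Partition
$Q_2$ into the symmetric chains
\[
H_r=\{(r,b):b\le p-1-r\}\cup\{(a,p-1-r):a\ge r\}\qquad(0\le r\le p-1).
\]
Counting the middle rank of $Q_m$ gives $w_m=\sum_rW_{|H_r|}$.

The last two chains have sizes $3$ and $1$, and their union is the square
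$\{p-2,p-1\}\times\{0,1\}$. With $v$ its least element, order the square as the chain
$v,\ v+e_l,\ v+e_i,\ v+e_l+e_i$. By the first paragraph, the part of $F$ lying over the
square is an antichain in the product of this chain with $Q_{m-2}$. Hence
\[
|F|\le w_m-W_3-W_1+W_4=w_m-(c_1-c_4).
\]
The ranks of sizes $c_1$ and $c_4$ lie at distances $(u,u')=(0,2)$ or
$(\frac12,\frac32)$ from the centre. In both cases
$\cos u\theta-\cos u'\theta=\frac12(u'^2-u^2)\theta^2+O(\theta^4)$ has positive leading
coefficient. Laplace's method in \eqref{fourier} now gives
$c_1-c_4\ge\varepsilon_pp^mm^{-3/2}$ for some $\varepsilon_p>0$ and all large $m$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{exact} for odd $p$]
We may assume that the size is at least $w_{k-1}$. By Corollary \ref{top}, only level $k$
is active, so $|A_k|\ge w_{k-1}-p^k/k^3$. Lemma \ref{rigid} with $m=k-1$ gives $|A_i|\le1$
for $i<k$. Hence the size is at most $w_{k-1}+k-1$.
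\end{proof}

\subsection{Two lemmas on the Boolean lattice}

For the rest of this section $p=2$. Identify $Q_m$ with the set of subsets of $[m]$. For an
antichain $F\subseteq Q_m$ put $\lambda(F)=|F|/w_m\in[0,1]$. Three families are
\emph{cross-intersecting} if $x\cap y\cap z\ne\emptyset$ whenever one set is taken from
each. The letter $c$ denotes positive absolute constants.

\begin{lemma}\label{three}
Cross-intersecting antichains $F_1,F_2,F_3\subseteq Q_m$ satisfy
$\sum_i\lambda(F_i)^{2/3}\le2+O(2^{-cm})$.
\end{lemma}

\begin{proof}
Let $\mu_q$ be the law of a random subset of $[m]$ that contains each point independently
with probability $q$. Let $U_i$ be the up-set generated by $F_i$. Colour $[m]$ uniformly at
random with three colours. The complements of the colour classes each have law $\mu_{2/3}$,
and their intersection is empty. Hence $\sum_i\mu_{2/3}(U_i)\le2$.

For an up-set $U$ and $s\ge1$, we have $\mu_{q^s}(U)\le\mu_q(U)^s$. This is a standard
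inequality from percolation theory \cite[Chapter 2]{Gr}. It follows by induction on $m$
from
\[
q^sa^s+(1-q^s)b^s\le(qa+(1-q)b)^s\qquad(a\ge b\ge0),
\]
which holds because the convex function $x^s$ increases no more on $[qb,qa]$ than on
$[b,b+q(a-b)]$.

Put $q'=(2/3)^{3/2}>0.54$. Only $O(2^{-cm}w_m)$ sets have size greater than $0.52m$. A
uniformly random maximal chain contains any given set with probability at least $1/w_m$, and
it meets $F_i$ at most once. So it contains a member of $F_i$ of size at most $0.52m$ with
probability at least $\lambda(F_i)-O(2^{-cm})$. Hence $U_i$ has at least this density in
every rank above $0.52m$. These ranks have $\mu_{q'}$-measure $1-O(2^{-cm})$. Therefore
\[
\lambda(F_i)-O(2^{-cm})\le\mu_{q'}(U_i)\le\mu_{2/3}(U_i)^{3/2},
\]
and the lemma follows.
\end{proof}

\begin{lemma}\label{stable}
If $F\subseteq Q_m$ is an antichain with $1-\lambda(F)=o(m^{-2})$ as $m\to\infty$, then $F$
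contains a proportion $1-o(1)$ of one middle rank.
\end{lemma}

\begin{proof}
Let $F$ have $\eta w_m$ members outside the middle rank or ranks. Every other rank has size
at most $w_m/(1+2/m)$. So the LYM inequality $\sum_{x\in F}\binom m{|x|}^{-1}\le1$ gives
$\lambda(F)+2\eta/m\le1$, and hence $\eta=o(1/m)$. This settles the case of even $m$.

Let $m=2h+1$, and let $a$ and $b$ be the densities of $F$ in ranks $h$ and $h+1$. Then
$1-a-b=o(1/m)$. In the inclusion graph between these two ranks, no edge has both ends in $F$.
So a proportion $1-a-b$ of the edges have neither end in $F$. Every path from an $h$-set in
$F$ to an $h$-set outside $F$ uses such an edge. Join two independent uniform $h$-sets by a
uniformly random shortest path. It has fewer than $m$ edges, and by symmetry all edges are
equally likely to be used. Thus $2a(1-a)\le m(1-a-b)=o(1)$, and so $\max(a,b)=1-o(1)$.
\end{proof}

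\subsection{Proof of Proposition \ref{exact} for $p=2$}

Suppose that for infinitely many $k$ there is an admissible system of size greater than
$M_2(k)$. We let $k\to\infty$ through these values and pass to subsequences freely. From the
formula for $w_m$,
\begin{equation}\label{gap}
4w_{k-3}\ge2w_{k-2}\ge w_{k-1},\qquad 4w_{k-3}-w_{k-1}\ge c\,2^kk^{-3/2}.
\end{equation}
By Corollary \ref{top}, the active levels are the last $t\le3$ levels. If $t=1$, the size is
at most $w_{k-1}+2^k/k^3<M_2(k)$. So we may assume that $t\in\{2,3\}$ is constant. From now
on put $m=k-t$. By \eqref{gap}, the size exceeds $2^{t-1}w_m$.

\paragraph{Step 1: slices.}
Split the active levels into the following antichains of $Q_m$, which we call \emph{slices}:
\[
X=A_{m+1},\qquad Y_a=\{x:(x,a)\in A_{m+2}\},\qquad Z_{ab}=\{x:(x,a,b)\in A_{m+3}\}.
\]
Here $a,b\in\{0,1\}$, and the $Z_{ab}$ occur only if $t=3$. Call $(F,F';F'')$ a
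\emph{constrained triple} if there are no $x\in F$, $y\in F'$, $z\in F''$ with
$z\subseteq x\cup y$. Equivalently, the three families become cross-intersecting when the
members of $F$ and $F'$ are replaced by their complements. By \eqref{R} with $i=m+1$ and
$i=m+2$ respectively, the following triples are constrained:
\begin{gather}
(X,Y_1;Y_0),\qquad(X,Z_{10};Z_{00}),\qquad(X,Z_{11};Z_{01}),\label{tr1}\\
(Y_\epsilon,Z_{a1};Z_{b0})\qquad\text{for }\epsilon,a,b\in\{0,1\}\text{ with }b\le a+\epsilon.
\label{tr2}
\end{gather}

\paragraph{Step 2: every slice is full or thin.}
We may assume that $\lambda(F)$ converges for each slice $F$. Call $F$ \emph{full} if the
limit is $1$, and \emph{thin} if it is $0$. By Lemma \ref{three}, the three limits in a
constrained triple have sum at most $2$. Since $x^{2/3}>x$ for $0<x<1$, the sum is $2$ only
if two members are full and one is thin. The limits of all the slices have sum at least
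$2^{t-1}$.

If $t=2$, it follows that two of $X,Y_0,Y_1$ are full and the third is thin.

Let $t=3$. By \eqref{level}, $|A_{m+2}|\le(1+o(1))w_m$ and $|A_{m+3}|\le(2+o(1))w_m$. So $X$
is full. By \eqref{tr1}, the limits in each of the pairs $\{Y_0,Y_1\}$, $\{Z_{00},Z_{10}\}$
and $\{Z_{01},Z_{11}\}$ have sum at most $1$. All three sums must then equal $1$, so each pair
has one full and one thin member. The three full members cannot form a triple in \eqref{tr2}.
This forces $\epsilon=a=0$ and $b=1$. So the full slices are $X,Y_0,Z_{01},Z_{10}$.

In both cases there are $2^{t-1}$ full slices, and each thin slice lies in a constrained
triple with two full ones.

\paragraph{Step 3: full slices are almost middle ranks.}
Let $\Delta$ be the sum of $1-\lambda(F)$ over the full slices $F$. For a thin slice $T$,
Lemma \ref{three} gives $\lambda(T)^{2/3}\le\Delta+O(2^{-cm})$. Multiplying by
$\lambda(T)^{1/3}=o(1)$, we see that the thin slices have total $\lambda$-value at most
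$\Delta/2+O(2^{-cm})$. Hence
\[
2^{t-1}w_m<\sum_j|A_j|\le\big(2^{t-1}-\Delta/2+O(2^{-cm})\big)w_m+2^k/k^3,
\]
and so $\Delta=O(m^{-5/2})$. Lemma \ref{rigid}, applied to a full slice, shows that the levels
$1,\dots,m$ contribute at most $m$ to the size. Thus
\begin{equation}\label{almost}
\sum_j|A_j|\le2^{t-1}w_m+m+\sum_{T\text{ thin}}|T|.
\end{equation}
By Lemma \ref{stable}, each full slice contains a proportion $1-o(1)$ of a middle rank. For
odd $m$, call the slice \emph{low} or \emph{high} according as this rank is $(m-1)/2$ or
$(m+1)/2$.

\paragraph{Step 4: the thin slices.}
We claim the following.
\begin{quote}
$(*)$ Suppose that a constrained triple has two full members and a nonempty thin member $T$.
Then $m$ is odd and $|T|=1$. Each full member is low if it stands before the semicolon, and
high if it stands after it.
\end{quote}
Pass to the cross-intersecting form of the triple. The two full families almost fill middle
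ranks, say ranks $h_1$ and $h_2$. If $h_1+h_2\le m$, a random pair of disjoint sets of these
sizes lies in the two families with probability $1-o(1)$. This is impossible, because $T$ is
nonempty. So $m$ is odd and $h_1=h_2=(m+1)/2$.

Now fix $l\in[m]$ and choose a random pair of sets of this size with intersection $\{l\}$.
Each of the two is uniform among the sets of its rank that contain $l$, and these make up more
than half of the rank. So some such pair lies in the two families. Hence every member of the
third family contains every $l$, and that family is $\{[m]\}$. This proves $(*)$.

If $m$ is even, all thin slices are empty by $(*)$. Then \eqref{almost} bounds the size by
$2^{t-1}w_m+m$, which equals $M_2(k)$ both for $t=2$ and for $t=3$.

If $m$ is odd and $t=2$, then \eqref{almost} and $(*)$ bound the size by
$2w_{k-2}+k-1=w_{k-1}+k-1$. This is less than $M_2(k)$ by \eqref{gap}.

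Finally, let $m$ be odd and $t=3$. Apply $(*)$ as follows.
\begin{itemize}
\item If $Y_1\ne\emptyset$, then $(X,Y_1;Y_0)$ shows that $Y_0$ is high.
\item If $Z_{00}\ne\emptyset$, then $(Y_0,Z_{01};Z_{00})$ and $(X,Z_{10};Z_{00})$ show that
$Y_0$ and $Z_{10}$ are both low.
\item If $Z_{11}\ne\emptyset$, then $(Y_0,Z_{11};Z_{10})$ shows that $Y_0$ is low and $Z_{10}$
is high.
\end{itemize}
These conclusions are mutually exclusive, so the thin slices have at most one member in total.
By \eqref{almost}, the size is at most $4w_{k-3}+k-2=M_2(k)$.

Every case contradicts our assumption. \qed

\section{Proof of Theorem \ref{B}}\label{s:B}

Part (i) follows from Corollary \ref{lower}, Proposition \ref{system} with $N=P$, and
Proposition \ref{exact}. Corollary \ref{lower} also gives the lower bounds in (ii). A Sylow
$p$-subgroup of a transitive group of degree $p^k$ is transitive, and $M_p(k)/k\to\infty$. So
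the upper bounds in (ii) follow from (i) and the next lemma.

\begin{lemma}
There is an absolute constant $C$ with the following property. Let $G$ be transitive of degree
$n=p^k>1$, with Sylow $p$-subgroup $P$. Put $\iota=0$ if $p=2$, and $\iota=1$ otherwise. Then
\[
d(G)\le\max\{d(P)+\iota,\ C\log n\}.
\]
\end{lemma}

\begin{proof}
We quote two results.
\begin{itemize}
\item (Aschbacher and Guralnick \cite{AG}.) If $N$ is a faithful irreducible $\F_pH$-module,
then $|H^1(H,N)|<|N|$. Hence the group of $1$-cocycles satisfies $|Z^1(H,N)|\le|N|^2$.
\item (Lucchini and Thakkar \cite[\S6]{LT}.) If $N$ is a nonabelian minimal normal subgroup of
$H$, and a chief series of $H$ has $\delta$ nonabelian factors, then
$d(H)\le\max\{d(H/N),\lceil8/5+\log_{|N|}\delta\rceil\}$. (Their statement is stronger: it
counts only the factors $H$-equivalent to $N$.)
\end{itemize}

Write $d(G)=d+1$. Let $H$ be a quotient of $G$ of least order with $d(H)=d+1$, and let $N$ be a
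minimal normal subgroup of $H$. Then $d(H/N)\le d$. If $N$ is nonabelian, the second quoted
result and Lemma \ref{layer} give $d(G)=O(\log n)$.

So let $N$ be abelian. We count complements, following Gasch\"utz. A generating $d$-tuple of
$H/N$ has $|N|^d$ lifts to $H$. Each lift generates a proper supplement to $N$, which is
therefore a complement. Distinct lifts generate distinct complements. Thus $H$ splits over $N$,
and $|Z^1(H/N,N)|\ge|N|^d$. The projection of $H$ to $N$ given by a splitting is a further
cocycle, which does not vanish on $N$. Inflating to $G$, we get
\begin{equation}\label{cocycles}
|N|^d<|Z^1(G,N)|.
\end{equation}

Suppose that $p\nmid|N|$. By Lemma \ref{oneprime}, $G=\langle P,X\rangle$ with
$|X|=O(\log n)$. A cocycle is determined by its values on $X$ and by its restriction to $P$,
which is a coboundary. So $|Z^1(G,N)|\le|N|^{|X|+1}$, and $d(G)=O(\log n)$.

Suppose that $N$ is a $p$-group, and let $K=C_G(N)$. Choose a nonzero $P$-invariant linear map
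$\xi:N\to\F_p$. Then $z\mapsto\xi\circ z|_P$ is a homomorphism
$Z^1(G,N)\to\mathrm{Hom}(P,\F_p)$. Let $z$ be in its kernel. The restriction $z|_K$ is a
$G$-equivariant homomorphism, and $P\cap K$ is a Sylow $p$-subgroup of $K$. So
$z(K)=z(P\cap K)$ is a submodule of $N$ contained in $\ker\xi$. By irreducibility $z(K)=0$.
Hence \eqref{cocycles} gives
\[
|N|^d<p^{d(P)}\,|Z^1(G/K,N)|.
\]
If $|N|\ge p^2$, the first quoted result gives $d<d(P)/2+2$, so $d(G)\le\max\{d(P),6\}$. If
$|N|=p$, then $G/K$ is cyclic of order dividing $p-1$, so $|Z^1(G/K,N)|\le p^\iota$. In this
case $d(G)=d+1\le d(P)+\iota$.
\end{proof}

\end{document}
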